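\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\z}{\zeta}
\newcommand{\zb}{\zeta^{-1}}
\newcommand{\tE}{\tilde E}

\title[On contractions and affine Nichols algebras]
{On contractions of Dynkin diagrams\\ and affine Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the affine Nichols algebras of diagonal type of rank at least five over $\CC$.
The main tool is a contraction of simply laced Dynkin diagrams at roots of unity.
\end{abstract}

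\maketitle

\section{Introduction}

Take a Nichols algebra of diagonal type. The reflections of its generalized Dynkin diagram generate its Weyl groupoid \cite{H06}, and the chambers of this groupoid fill a convex cone, the Tits cone \cite{CMW}. The diagram is \emph{finite} if this cone is the whole space, and \emph{affine} if it is an open half space together with the origin. Call a diagram \emph{minimal} if it is not finite but all proper subdiagrams of all its reflections are finite. We prove:

\begin{theor}\label{main}
Let $\Dc$ be a connected generalized Dynkin diagram of rank $\theta\ge5$ which admits all reflections. Then $\Dc$ is affine if and only if it is minimal, and this holds if and only if $\Dc$ is reflection equivalent to one of the following:
\begin{enumerate}
\item[(a)] a closed chain or a chain with two ends (Def.~\ref{classical});
\item[(b)] a diagram of Cartan type $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$ or $E_6^{(2)}$;
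\item[(c)] a contraction of $\tE_6$, $\tE_7$ or $\tE_8$ at a root of unity of order $3$, $4$, $5$ or $6$ (Def.~\ref{contraction});
\item[(d)] a diagram of rank five in one of the classes I--VI of Table~\ref{five}.
\end{enumerate}
\end{theor}

\noindent
For example, let $\z$ have order $3$. The path with vertex labels $\z,\z,-1,\z,\z,\z,\z,\z$ and all edges labelled $\zb$ is a contraction of $\tE_8$. In rank at least ten only (a) occurs. The classes III--VI exist only at roots of unity of order $4$, $6$ or $8$. The list is not irredundant.

Choosing a smallest infinite subdiagram among all reflections gives a local description of infinite root systems:

\begin{corol}
If a diagram admits all reflections and is not finite, then one of its reflections contains either an infinite subdiagram of rank at most four or a diagram from Thm.~\ref{main}.
\end{corol}

The finite diagrams were classified by Heckenberger \cite{H09}, and our proof uses his result. Cuntz \cite{C} proposed the affine case as the first step beyond it. He and J.~Wang (see \cite{C}) settled rank two. We know of no earlier classification in a higher rank; a recent example of nondiagonal type is in \cite{LL}. Ranks three and four are not treated here.

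Some of our diagrams are well known: those of Cartan type, and those of quantum affine superalgebras \cite{Y}, which include class I and much of (a). On the level of chambers, a contraction is the restriction of a Coxeter arrangement to an intersection of mirrors, as studied in \cite{BH}, \cite{CL}, \cite{IW}. The idea of replacing a Levi factor of type $A$ by an odd line is modelled on Kannan's construction of modular Lie superalgebras by semisimplification \cite{Kan}, see also \cite{APS}.

Section~\ref{sec:diag} fixes notation. In Section~\ref{sec:contr} we introduce contractions and restate Heckenberger's list in their terms. Section~\ref{sec:exist} shows that the listed diagrams are affine, and Section~\ref{sec:min} shows that every minimal diagram is listed.

\section{Diagrams and Weyl groupoids}\label{sec:diag}

\subsection{Reflections}
A \emph{diagram} of rank $\theta$ consists of vertex labels $q_i\in\CC^\times$ and edge labels $q_{ij}=q_{ji}\in\CC^\times$ for $i\ne j$. The vertices $i,j$ are joined if $q_{ij}\neq1$. Equivalently, it is the quadratic map
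\[ \mathbf q\Big(\sum n_i\alpha_i\Big)=\prod_i q_i^{n_i^2}\prod_{i<j}q_{ij}^{n_in_j} \]
on $\ZZ^\theta$ with its basis $\alpha_1,\dots,\alpha_\theta$. Let
\[ m_{ij}=\min\{m\ge0\mid 1+q_i+\dots+q_i^m=0\text{ or }q_i^mq_{ij}=1\}. \]
The \emph{reflection} at $i$ is the diagram of $\mathbf q$ in the basis $-\alpha_i$, $\alpha_j+m_{ij}\alpha_i$ $(j\ne i)$. A diagram \emph{admits all reflections} if this can be iterated indefinitely; we also call the results of such iterations its reflections. Subdiagrams are always induced.

Each basis obtained in this way defines a closed chamber in $(\RR^\theta)^*$. The Tits cone $T$ is the union of these chambers. It consists of the points at which only finitely many positive real roots are negative, so it is convex. It is the whole space if and only if there are finitely many real roots. See \cite{CMW}, \cite{HS}.

\begin{lemma}\label{affmin}
An affine diagram is minimal.
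\end{lemma}
\begin{proof}
Suppose that the subdiagram on a proper subset $I$ is infinite. Take $v\neq0$ in the chamber with $\alpha_i(v)=0$ for $i\in I$, and take $x$ in the interior of the chamber. Then $v-\varepsilon x\notin T$ for all $\varepsilon>0$. But $T\setminus\{0\}$ is open.
\end{proof}

A vertex $i$ is \emph{Cartan} if $q_i^{m_{ij}}q_{ij}=1$ for all $j$. The reflection at such a vertex does not change the diagram. A vertex $i$ is \emph{odd} if $q_i=-1$. The reflection at an odd vertex $i$ makes only the following changes, where $j,k$ are neighbours of $i$:
\begin{equation}\label{odd}
q_j\mapsto-q_jq_{ij},\qquad q_{ij}\mapsto q_{ij}^{-1},\qquad q_{jk}\mapsto q_{jk}q_{ij}q_{ik}.
\end{equation}
We say that there is an \emph{arrow} from $i$ to $j$ if $m_{ij}=2$. A path is written $(q_1,q_2,\dots\mid q_{12},q_{23},\dots)$, and an additional edge is given after a semicolon.

\subsection{Classical diagrams}
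\begin{defin}\label{classical}
Let $q\ne1$ and $p_1,\dots,p_n\in\{q,q^{-1}\}$. The associated \emph{chain} has vertices $1,\dots,n-1$, where
\[ q_i=\begin{cases}p_i&\text{if }p_i=p_{i+1},\\-1&\text{otherwise,}\end{cases}\qquad q_{i-1,i}=p_i^{-1}. \]
Reading the indices modulo $n$ gives a \emph{closed chain} of rank $n$. An \emph{end} of a chain is a further vertex $n$ of one of four types:
\begin{enumerate}
\item[(B)] $q_n^2=p_n$ and $q_{n-1,n}=p_n^{-1}$;
\item[(B$'$)] $q$ has order $6$, $q_n=p_n^2$ and $q_{n-1,n}=p_n^{-1}$;
\item[(C)] $q\ne-1$, $q_n=p_n^2$ and $q_{n-1,n}=p_n^{-2}$;
\item[(D)] $q_n=q_{n-1}$, $q_{n-2,n}=p_{n-1}^{-1}$ and $q_{n-1,n}=p_{n-1}p_n^{-1}$.
\end{enumerate}
In type (D) we call $n-1$ and $n$ \emph{twins}; they form a fork or a triangle with $n-2$. An end may be attached on the other side in the same way. A chain with at most one end is called \emph{classical}.
\end{defin}

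A vertex $v$ of a path or cycle is \emph{regular} if all its edges are $q_v^{-1}$, or if it is odd and either is a leaf or has two mutually inverse edges. Chains and closed chains are exactly the paths and cycles with only regular vertices. A classical path has at most one irregular vertex, namely $n$ in types (B), (B$'$) and $n-1$ in type (C). All its nonzero $m_{ij}$ are $1$, except possibly on the edge at the end.

\section{Contractions}\label{sec:contr}

Let $\Gamma$ be a tree with at most one branch point, of degree three. We view it as a simply laced Dynkin diagram with $(\alpha_i,\alpha_i)=2$, and call its elements \emph{nodes}. Let $\z$ have order $N\in\{3,4,5,6\}$, and choose $\tau$ with $\tau^2=\zb$ and $\tau^N=-1$.

\begin{defin}\label{contraction}
Let $J\subset\Gamma$ be a set of nodes all of whose connected components have type $A_{N-2}$. Let $\beta\mapsto\bar\beta$ be the projection orthogonal to the $\alpha_j$, $j\in J$. The \emph{contraction} of $(\Gamma,J)$ at $\z$ is the diagram on the vertices $\Gamma\setminus J$ given by
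\[ \mathbf q(\bar\beta)=\tau^{(N-1)(\bar\beta,\bar\beta)}. \]
\end{defin}

The fundamental weights of $A_{N-2}$ satisfy $(N-1)(\omega_k,\omega_l)=k(N-1-l)$ for $k\le l$. So the exponent is an integer, and the labels are as follows for all attachments that will occur.
\begin{center}
\begin{tabular}{l|c}
vertex attached to&label\\\hline
no component of $J$&$\z$\\
an extreme node of one component&$-1$\\
extreme nodes of two components&$\zb$\\
three components ($N=3$)&$-\z$\\
the second node of one component ($N=5,6$)&$\z^{-2}$
\end{tabular}
\end{center}
Two vertices adjacent in $\Gamma$ are joined by $\zb$. Two vertices attached to the same component, at positions $k\le l$, are joined by $\z^{-k(l+1)}\notin\{1,\zb\}$. There are no other edges. Consequently:
\begin{enumerate}
\item[(R1)] Given $\z$, the pair $(\Gamma,J)$ can be read off from its contraction.
\item[(R2)] A vertex labelled $\z$ has only edges $\zb$.
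\item[(R3)] Two neighbours of an odd vertex which are joined to it by edges other than $\zb$ are joined to each other.
\end{enumerate}

\begin{lemma}\label{wall}
Let $i\notin J$, let $K$ be the component of $J\cup\{i\}$ containing $i$, and let $\iota=-w_K$ be its opposition involution. Assume that $i$ is odd, or that $\Gamma$ is $E_n$ or $\tE_n$ and $|J|\le4$. Then the reflection of the contraction at $i$ is the contraction of $(\Gamma,J')$, where $J'=(J\setminus K)\cup\iota(J\cap K)$.
\end{lemma}
\begin{proof}
The element $u=w_{J\cap K}w_K$ of the Weyl group maps the simple roots in $J'$ onto those in $J$. Modulo the latter, $u(\alpha_{\iota i})\equiv-\alpha_i$. A vertex $j\notin K$ with no neighbour in $K$ has $u(\alpha_j)=\alpha_j$. If $j$ has the neighbour $y\in K$, then $u(\alpha_j)\equiv\alpha_j+m\alpha_i$ with $m=c_{iy}+c_{i,\iota y}$, where $c$ is the inverse Cartan matrix of $K$. Since $u$ is an isometry, it remains to see that $m=m_{ij}$. The possible cases are:
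\begin{center}\small
\begin{tabular}{l|c|l|c|c}
$K$&$q_i$&$y$&$q_{ij}$&$m$\\\hline
$A_1$&$\z$&$i$&$\zb$&1\\
$A_{N-1}$&$-1$&any&$\ne1$&1\\
$A_{2N-3}$&$\zb$&$d$-th from an extreme, $d\le N-1$&$\z^d$&$d$\\
$D_4$, $N=3$&$-\z$&a leaf&$\z$&2\\
$D_{N-1}$, $N=5,6$&$\z^{-2}$&$i$&$\zb$&2\\
&&a leaf farthest from $i$&$\z^2$&1\\
&&the remaining leaf, $N=6$&$-1$&2
\end{tabular}
\end{center}
In each line $m=m_{ij}$.
\end{proof}

Thus a reflection at an odd vertex pushes the attached component of $J$ one step towards that vertex.

\begin{corol}\label{cone}
Let $|J|\le4$. A contraction of $E_n$ is finite, and a contraction of $\tE_n$ is affine.
\end{corol}
\begin{proof}
Let $F$ be the subspace on which the $\alpha_j$, $j\in J$, vanish. The chamber of the contraction is a face of a Weyl chamber of $\Gamma$ spanning $F$. By the proof of Lemma~\ref{wall}, its reflections are the adjacent such faces. Hence its Tits cone is the intersection of $F$ with the Tits cone of $\Gamma$.
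\end{proof}

We number $E_n$ as a path $1,3,4,\dots,n$ with the node $2$ attached to $4$. Table~\ref{fin} lists fourteen contractions. Where a line contains several trees, the path is given for the first one. Each further tree adds a vertex $\z$ on the right, with edge $\zb$. The names are those of \cite{AA}.

\begin{table}[ht]\scriptsize
\begin{tabular}{c|l|l|l|l}
$N$&$\Gamma$&$J$&path&name\\\hline
3&$E_6,E_7,E_8$&2&$(\z,\z,-1,\z,\z\mid\zb,\zb,\zb,\zb)$&g(2,6), g(4,6), g(8,6)\\
3&$E_6,E_7,E_8$&2,5&$(\z,\z,\zb,-1\mid\zb,\zb,\z)$&g(3,3), el(5;3), g(6,6)\\
3&$E_8$&2,5,7&$(\z,\z,\zb,\zb,-1\mid\zb,\zb,\z,\z)$&g(8,3)\\
3&$E_7$&2,3,5&$(-1,-\z,-1,\z\mid\z,\z,\zb)$&g(4,3)\\
3&$E_8$&2,3,5,7&$(-1,-\z,\zb,-1\mid\z,\z,\z)$&g(3,6)\\
4&$E_7,E_8$&2,4&$(\z,-1,-1,\z,\z\mid\zb,-1,\zb,\zb)$&ufo(1), ufo(2)\\
4&$E_8$&2,4,6,7&$(\z,-1,\zb,-1\mid\zb,-1,\z)$&ufo(6)\\
5&$E_8$&2,4,5&$(\z,\z^{-2},-1,\z,\z\mid\zb,\z^2,\zb,\zb)$&el(5;5)\\
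6&$E_8$&2,4,5,6&$(\z,\z^{-2},-1,\z\mid\zb,\z^2,\zb)$&ufo(5)
\end{tabular}
\medskip
\caption{Finite contractions.}\label{fin}
\end{table}

We also need the following diagrams of rank four, which we call \emph{generic}. Here $q^2\ne1$ and $r=-q^{-1}$; for the $f_i$ we also require $q^3\ne1$.
{\small
\begin{align*}
F&=(q,q,q^2,q^2\mid q^{-1},q^{-2},q^{-2}),&
f_1&=(q^2,q^2,q,-1\mid q^{-2},q^{-2},q^{-1}),\\
f_2&=(q^2,q^2,-1,-1\mid q^{-2},q^{-2},q),&
f_3&=(q^2,-1,-1,q\mid q^{-2},q^2,q^{-1};\,q_{24}=q^{-1}),\\
f_5&=(q^2,q^2,-1,q^{-3}\mid q^{-2},q^{-2},q^3),&
f_4&=(q^2,-1,-1,-1\mid q^{-2},q^2,q^{-3};\,q_{24}=q),\\
f_6&=(q^2,q,-1,q^{-3}\mid q^{-2},q^{-1},q^3),&
w_1&=(q,q,-1,r\mid q^{-1},q^{-1},r^{-1}),\\
w_3&=(q,-1,-1,r\mid q^{-1},-1,r^{-1}),&
w_2&=(q,-1,-1,-1\mid q^{-1},q,r;\,q_{24}=-1).
\end{align*}}
The $f_i$ form one reflection class. So do the $w_i$ for the parameters $q$ and $r$.

\begin{theor}[{\cite[Tables 3 and 4]{H09}}]\label{heck}
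A connected diagram of rank at least four is finite if and only if it is classical, generic, of Cartan type $E_6$, $E_7$, $E_8$, or reflection equivalent to a path in Table~\ref{fin}.
\end{theor}

Indeed, apart from the classical, generic and Cartan rows, Heckenberger's tables have five rows of rank four and nine rows of higher rank, and each of them contains one of our fourteen paths. By Lemma~\ref{wall}, all diagrams in these rows are contractions of $E_n$; we call them \emph{contracted}. In particular, no finite diagram contains an induced cycle of length at least four.

The following two facts on classical and generic diagrams of rank four are read off from the lists above.
\begin{enumerate}
\item[(G1)] There is at most one arrow, and it does not lie in a triangle. In a classical diagram it starts at an end (B) or (B$'$), or it points to an end (C). A generic diagram with an arrow is $F$, $f_1$ or $f_6$, and the arrow goes from $q$ to $q^2$.
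\item[(G2)] If the middle vertex of an induced path on three vertices is odd and irregular, then its edges are $(p,p^{-2})$ at an end (C), or $(p^{-1},p^{-1})$ at a fork, or
\[\begin{array}{lll}
(q^{-2},q)\text{ in }f_2,f_4,&(q^{-2},q^{-1})\text{ in }f_3,&(q^{-2},q^3)\text{ in }f_5,\\
(q^{-1},q^3)\text{ in }f_6,&(q^{-1},r^{-1})\text{ in }w_1,&(q^{-1},-1)\text{ in }w_2,w_3,
\end{array}\]
where in $w_3$ the roles of $q$ and $r$ may be interchanged.
\end{enumerate}

\section{Affine diagrams}\label{sec:exist}

The diagrams in Thm.~\ref{main}(b) are affine by \cite[Ch.~6]{Kac}, and those in (c) by Cor.~\ref{cone}. We now treat (a) and (d).

\begin{propo}\label{exclass}
Closed chains and chains with two ends, of rank at least five, are affine.
\end{propo}
\begin{proof}
Attach $p_i$ to the coordinate $x_i$ of $\RR^n$, and realize the vertex $i$ as $x_i-x_{i+1}$. By \eqref{odd}, the reflection at $i$ interchanges $p_i$ and $p_{i+1}$. For a closed chain, realize the last vertex as $1+x_n-x_1$. The reflections are then the wall crossings of the arrangement $x_i-x_j\in\ZZ$.

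For two ends, realize the right end as $x_n$ in types (B), (B$'$), as $2x_n$ in type (C), and as $x_{n-1}+x_n$ in type (D). Realize the left end as $\frac12-x_1$, $1-2x_1$ or $1-x_1-x_2$. The reflection at an end (B), (B$'$) or (C) does not change the diagram, and twins act alike up to a change of sign. If $p_{n-1}\neq p_n$, then the reflection at $n-1$ preserves the types (B), (B$'$) and interchanges (C) and (D).

Let $S$ be the set of all coordinates in types (B), (B$'$), of those with $p_i=p_n$ in type (C), and of those with $p_i\ne p_n$ in type (D). This set is preserved by all reflections. Define $S'$ likewise for the left end. The reflections are the wall crossings of the arrangement
\[ x_i\pm x_j\in\ZZ,\qquad x_i\in\ZZ\ \ (i\in S),\qquad x_i\in\tfrac12+\ZZ\ \ (i\in S'). \]
Both arrangements are locally finite, so their chambers fill the affine space.
\end{proof}

\begin{lemma}\label{marks}
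Suppose that $\Dc$ has finitely many reflections up to renumbering, and that all their proper subdiagrams are finite. Suppose that each of them carries positive marks $d_j$ such that the reflection at $i$ replaces $d_i$ by $\sum_{j\ne i}m_{ij}d_j-d_i$ and keeps the other marks. If one of them has $\theta-1$ Cartan vertices, then $\Dc$ is affine.
\end{lemma}
\begin{proof}
The vector $\delta=\sum d_i\alpha_i$ is the same for all chambers, so $\delta>0$ on $T\setminus\{0\}$. The set $\Omega=T\cap\{\delta=1\}$ is convex. It is open because proper subdiagrams are finite. The linear maps between bases with the same marked diagram form a group $G$, which acts on $\Omega$ with finitely many orbits of chambers.

The $\theta-1$ Cartan reflections generate a finite subgroup of $G$ with no nonzero fixed vector in $\{\delta=0\}$. Averaging over this subgroup shows that the recession cone of $\Omega$ is a linear subspace $L$. So $\Omega/L$ is bounded, and $G$ preserves a Euclidean metric on it.

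If $\Omega/L$ is not a point, consider the distance to its boundary. It is positive, continuous and $G$-invariant. Since chambers are compact, it is bounded below on $\Omega$, which is absurd. Hence $\Omega=\{\delta=1\}$.
\end{proof}

\begin{table}[ht]\footnotesize
\begin{tabular}{r|l|l|l|c}
&vertices&$q_{12},q_{23},q_{34},q_{45}$&further edge&marks\\\hline
1&$q^2,q^2,q,-1,q^{-3}$&$q^{-2},q^{-2},q^{-1},q^3$&&12321\\
2&$q^2,q^2,-1,-1,-1$&$q^{-2},q^{-2},q,q^{-3}$&$q_{35}=q^2$&12321\\
3&$q^2,q^2,q^2,-1,q^{-3}$&$q^{-2},q^{-2},q^{-2},q^3$&&12342\\
4&$q^2,-1,q,-1,q^2$&$q^{-2},q^{-1},q^{-1},q^{-2}$&$q_{24}=q^2$&12221\\\hline
5&$q,q,-1,r,r$&$q^{-1},q^{-1},r^{-1},r^{-1}$&&12321\\
6&$q,-1,-1,-1,r$&$q^{-1},q,r,r^{-1}$&$q_{24}=-1$&12121\\\hline
7&$q^2,q^2,q^2,q,-1$&$q^{-2},q^{-2},q^{-2},q^{-1}$&&12342\\
8&$q^2,q^2,q^2,-1,-1$&$q^{-2},q^{-2},q^{-2},q$&&12342\\
9&$q^2,q^2,-1,-1,q$&$q^{-2},q^{-2},q^2,q^{-1}$&$q_{35}=q^{-1}$&12312\\
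10&$q^2,-1,-1,-1,q^2$&$q^{-2},q^{-3},q,q^{-2}$&$q_{24}=q^2$&12221\\
11&$q^2,q^{-3},-1,q,q^2$&$q^{-2},q^3,q^{-1},q^{-2}$&&12221\\
12&$q^2,q^2,-1,-1,-1$&$q^{-2},q^{-2},q^2,q$&$q_{35}=-1$&12312\\
13&$q^2,q^2,q^2,-1,q$&$q^{-2},q^{-2},q^{-2},q^{-1}$&&12342\\
14&$q^2,q^2,q,q,-1$&$q^{-2},q^{-2},q^{-1},q^{-1}$&&12321\\
15&$q^2,q^2,q,-1,-1$&$q^{-2},q^{-2},q^{-1},q$&&12321\\
16&$q^2,q^2,-1,-1,q$&$q^{-2},q^{-2},q,q^{-1}$&&12321\\
17&$q^2,-1,-1,q,q$&$q^{-2},q^2,q^{-1},q^{-1}$&$q_{24}=q^{-1}$&12121\\
18&$q^2,-1,-1,-1,q$&$q^{-2},q^2,q^{-3},q^{-1}$&$q_{24}=q$&12121\\
19&$q^2,q^2,-1,q^{-3},q$&$q^{-2},q^{-2},q^3,q^{-1}$&&12321\\
20&$q^2,q,-1,-1,q^{-3}$&$q^{-2},q^{-1},q,q^{-4}$&$q_{35}=q^3$&12211\\
21&$q^2,q,q,-1,q^2$&$q^{-2},q^{-1},q^{-1},q^{-2}$&&12221\\
22&$q^2,q,q,-1,q$&$q^{-2},q^{-1},q^{-1},1$&$q_{35}=q^{-1}$&12211\\\hline
23&$-1,-1,q,-1,q^{-1}$&$-1,-1,q^{-1},q$&&12321\\
24&$-1,-1,-1,-1,-1$&$-1,-1,q,q^{-1}$&&12321\\
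25&$-1,-1,-1,q^{-1},-1$&$-1,-1,q,q$&&12321\\
26&$-1,-1,-1,q,-1$&$-1,-1,q^{-1},q^{-1}$&$q_{24}=q^{-1}$&12121\\
27&$-1,-1,-1,-1,-1$&$-1,-1,q^{-1},q$&$q_{24}=q^{-1}$&12121\\
28&$-1,q^{-1},-1,q^{-1},q$&$-1,q,q,1$&$q_{35}=q^{-1}$&12211
\end{tabular}

\medskip
\begin{tabular}{c|l|l}
class&rows&parameter\\\hline
I&1--4&$q^2\ne1\ne q^3$\\
II&5, 6&$q^2\ne1$, $r=-q^{-1}$\\
III&7--21&$q$ of order 6\\
IV&7--11, for $q$ and $q^5$&$q$ of order 4 or 8\\
V&14--20, 22&$q$ of order 4\\
VI&23--28, for $q$ and $q^{-1}$&$q$ of order 4
\end{tabular}
\medskip
\caption{Exceptional affine diagrams of rank five.}\label{five}
\end{table}

\begin{propo}\label{exfive}
The classes I--VI of Table~\ref{five} are affine.
\end{propo}
\begin{proof}
Every vertex in the table is Cartan or odd. By \eqref{odd}, the reflections at the non-Cartan vertices connect the rows as follows.
\begin{itemize}
\item[I:] 1--2--3 and 2--4.
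\item[II:] 5--6 and 6--6.
\item[III:] 7--8--9--10--11--20--21, 10--12--13, 12--19--18--20 and 18--17--16--15--14.
\item[IV:] 7--8--9--10--11, where rows 10 and 11 for $q$ and for $q^5$ are mirror images.
\item[V:] 14--15--16--17--18--19 and 18--20--22.
\item[VI:] 23--24--25--27--28 and 24--26--27. Moreover, row 26 for $q$ is connected to row 27 for $q^{-1}$.
\end{itemize}
The marks transform as Lemma~\ref{marks} requires. Every connected subdiagram on four vertices is classical or generic, and every smaller connected subdiagram lies in one of these. Finally, rows 1, 5, 7, 14 and 23 have four Cartan vertices.
\end{proof}

\section{Minimal diagrams}\label{sec:min}

In this section $\Dc$ is connected and minimal of rank $\theta\ge5$. We call $\Dc$ \emph{listed} if it is reflection equivalent to a diagram in Thm.~\ref{main}.

\subsection{Classical subdiagrams}

\begin{propo}\label{tame}
Suppose that all connected subdiagrams of rank $\theta-1$ of all reflections of $\Dc$ are classical or of Cartan type $E$. Then $\Dc$ is listed.
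\end{propo}
\begin{proof}
Every connected subdiagram on four vertices is classical. So it is a path, a star, or a triangle with one pendant vertex. In the last two cases it has an end (D).

\emph{Step 1.} A \emph{bull} is a triangle with pendant vertices at two of its corners. Suppose that some reflection of $\Dc$ contains one. The triangle is then an end (D) in two ways. Hence its vertices are odd, and its three edges have the same label $\z$ with $\z=\z^{-2}$. The pendant edges are $\zb$, and the pendant vertices are labelled $\z$ or $-1$. So the bull is a contraction of $E_6$, $E_7$ or $\tE_7$. By hypothesis it is not a proper subdiagram, so $\Dc$ is listed. From now on we assume that no reflection contains a bull.

\emph{Step 2. If $a,b,v,c,d$ are consecutive in an induced path or cycle, then $v$ is regular.} The paths $a,b,v,c$ and $b,v,c,d$ are classical, so $m_{vb}=m_{vc}=1$. Thus $v$ is regular unless it is odd. If $v$ is odd and irregular, then $c$ and $b$ are ends (C) of these two paths. This gives $q_{vc}=q_{vb}^{-2}$ and $q_{vb}=q_{vc}^{-2}$, so $q_{vb}=q_{vc}$ has order $3$. The reflection at $v$ then joins $b$ to $c$, and produces a bull or an induced $4$-cycle. Both are excluded.

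If $\Dc$ has an induced cycle of length at least four, then it is this cycle, and it is a closed chain by Step 2. Assume that there is no such cycle. Since there is no bull, every triangle then has just one corner with further neighbours, and it is an end (D).

\emph{Step 3. Let $c$ be the centre of a star with leaves $s,t,u$, and let $u$ have a further neighbour. Then $s,t$ are twins.} Otherwise we may assume that $s,u$ are twins with label $p\ne-1$, and that $c$ or $t$ is odd. After a reflection at $t$ if necessary, $c$ is odd, with edges $p^{-1},p^{-1},p$ to $s,u,t$. The reflection at $c$ now produces a bull.

\emph{Step 4.} Suppose that in Step 3 also $s$ has a further neighbour, so that $\theta\ge6$. Then $c$ has degree three, since the proper subdiagrams have no vertex of degree four. By Step 3, the vertices $c,s,t,u$ have the same label $p$, and the edges between them are $p^{-1}$.

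Take an induced path starting at $c$. With the other two neighbours of $c$ it forms a proper subdiagram, which is classical with an end (D) at $c$. Suppose that $p\neq-1$ and that the path contains an odd vertex. Reflect at the one nearest to $c$, then at its predecessor, and so on. This makes exactly one of $s,t,u$ odd, contradicting Step 3. Hence all vertices of $\Dc$ have label $p$, there is no triangle, and all edges are $p^{-1}$. So $\Dc$ is of simply laced Cartan type. Being minimal and containing $E_6$, it is of type $\tE_n$.

\emph{Step 5.} Suppose that some vertex $c$ has degree at least four. Then $\theta=5$. If $c$ lies in two triangles, then $\Dc$ is a chain with two ends (D). The same holds if $c$ lies in one triangle. Indeed, the two leaves, $c$ and a corner of the triangle form a star whose twins are not odd, so the twins are the two leaves.

Now let $c$ have four leaves. If all edges equal $p^{-1}$, then $c$ has label $p$. A leaf with label $-1\neq p$ is impossible, since the reflection at it would make $c$ odd with three equal edges. So $\Dc$ is of Cartan type $\tilde D_4$. Otherwise $c$ is odd, and any three of its edges have the form $p^{-1},p^{-1},p$. So the leaves form two pairs of twins. In both cases $\Dc$ is a chain with two ends (D).

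\emph{Step 6.} In the remaining case, $\Dc$ is a path which may terminate in a fork or a triangle on either side. These are ends (D) by the above. Delete one twin from each, and call the resulting path $P$.

If $P$ has at least five vertices, then by Step 2 only the two outermost vertices on either side can be irregular. The four outermost vertices form a classical path, whose end can therefore only be on the outer side. If $P$ has four vertices, then it is classical, and it is regular on a side where a twin was deleted. In both cases $\Dc$ is a chain with at most one end on each side. It has two ends because it is not finite.
\end{proof}

\subsection{Contracted subdiagrams}

From now on $X=\Dc-z$ is a path with vertices $x_1,\dots,x_s$, where $s=\theta-1$. We call $x_2,\dots,x_{s-1}$ the \emph{core}.

\begin{lemma}\label{cycle}
If $X$ is $f_1$, $w_3$ or a path in Table~\ref{fin}, then $\Dc$ is not a cycle.
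\end{lemma}
\begin{proof}
In a cycle, the reflection at a regular odd vertex gives a cycle again. The reflection at an irregular odd vertex gives an induced cycle of length $\theta-1\ge4$, which is impossible. So it suffices to produce an irregular odd vertex in $X$ by reflections at odd vertices.

For $f_1$, reflect at $x_4$. For $N=3$, push the components of $J$ other than $\{2\}$ away from the node $4$, which then is odd with two edges $\zb$. The other paths already contain such a vertex.
\end{proof}

\begin{lemma}\label{ext}
Let $X$ be a path in Table~\ref{fin}, let $x\in\{x_1,x_s\}$, and let $Y$ be a connected finite diagram obtained from $X-x$ by adding a vertex $z$. Then $Y$ is the contraction at $\z$ of a tree of type $D$ or $E$, with two exceptions. In both of them $X$ is \textup{ufo(6)} and $x=x_1$, and either
\begin{enumerate}
\item[(i)] $z$ is joined only to $x_2$, by $-1$, or
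\item[(ii)] $z$ has label $\zb$ and is joined only to $x_4$, by $\z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We go through Thm.~\ref{heck}. The path $X-x$ is not a chain, so $Y$ is not of Cartan type $E$.

\emph{Let $Y$ be classical.} Then $X-x$ contains the end of $Y$, and $z$ is a regular leaf on the other side. This happens only for $x=x_1$, or for $x=x_s$ and $\Gamma=E_6$. In each case the new edge is $\zb$, and $z$ has label $\z$ or $-1$. So $Y$ is a contraction of a tree of type $D$.

\emph{Let $Y$ be contracted}, at $\z'$ of order $N'$. We show that $\z'=\z$. As $X-x$ has an edge of order $N$, either $N'=N$, or $(N,N')=(3,6)$ and $s=4$. In the latter case $X-x$ has two vertex labels of order $3$, or a vertex label of order $6$ on an edge of order $3$. The first is impossible for $N'=6$, since $E_8$ has only one branch point, and the second contradicts (R2). So $N'=N$.
\begin{itemize}
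\item For $N=3$, the path $X-x$ contains the label $-\z$, or a vertex $\zb$ on an edge $\zb$, or an odd vertex with two edges $\zb$. The list of labels, (R2) and (R3) respectively exclude $\z'=\zb$.
\item For $N=4$, the value $\z'=\zb$ is excluded by (R2) if $s=4$, and by (R3) otherwise.
\item For $N=5$, both $\z$ and $\z^{-2}$ must lie in $\{\z',\z'^{-2}\}$, so $\z'=\z$.
\item For $N=6$, the only vertex label of order $6$ is $\z'$, so $\z'=\z$.
\end{itemize}

\emph{Let $Y$ be generic}, so that $s=4$. First let $X$ be ufo(5) and $x=x_1$. Then $X-x$ has an irregular odd vertex with edges $\z^2,\zb$ and with neighbours which are not odd. By (G2) this does not occur in a generic diagram.

In all other cases $X-x$ contains an arrow, and we compare it with $F$, $f_1$, $f_6$ using (G1). For g(3,3), the arrow has $q=\zb$ of order $3$. This allows only $Y=F$, the contraction of $(E_7,\{2,5,7\})$. For g(4,3) and g(3,6), either there are two arrows, or the target of the arrow or the next vertex has the wrong label. For ufo(5) and ufo(6) with $x=x_4$, the edge of the arrow, respectively the next edge, is not $q^{-2}$. For ufo(6) with $x=x_1$, the diagrams $f_1$ and $f_6$ with $q=\zb$ give (i) and (ii).
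\end{proof}

\begin{propo}\label{contr}
If a reflection of $\Dc$ has a contracted subdiagram of rank $\theta-1$, then $\Dc$ is listed.
\end{propo}
\begin{proof}
After further reflections, $X=\Dc-z$ is the contraction of a pair $(E_n,J)$ in Table~\ref{fin}. Here $x_1$ and $x_s$ are the nodes $1$ and $n$, and every component of $J$ is attached to the core.

We first exclude the exceptions of Lemma~\ref{ext}. In case (i), $\Dc-x_4$ is connected and hence a contraction at $\z$. This contradicts (R3) at $x_2$. In case (ii), $z$ is not joined to $x_1$ by Lemma~\ref{cycle}. Reflect successively at $x_4,x_3,x_2,x_4$. The subdiagram on $z,x_3,x_2,x_1$ becomes
\[ (-1,-1,\zb,-1\mid-1,-1,\z;\ q_{24}=\z). \]
It has an arrow in a triangle, and it violates (R3) for both roots of order $4$. So it is not finite, a contradiction.

Thus each of $\Dc-x_1$ and $\Dc-x_s$, if connected, is a contraction of a tree of type $D$ or $E$. By (R1), this tree arises from $E_n-1$, respectively $E_n-n$, by attaching $z$ to one node $y$, possibly with new components of $J$ attached to $z$. The node $4$ must remain the only branch point, of degree three. So $z$ carries at most one new component, attached by an extreme node.

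If $z$ is not joined to the core, then by Lemma~\ref{cycle} it is joined to just one of $x_1,x_s$, and $y\in\{1,n\}$. If $z$ is joined to the core, then both trees exist. They describe the same attachment, after renaming interchangeable components of $J$. So $y\in\{2,3\}\cap\{2,n-1\}$, that is, $y=2$.

Hence $\Dc$ is a contraction of a tree $\Gamma$ obtained by prolonging an arm of $E_n$ by $t$ nodes, where $t\in\{1,N-1\}$. If $y\neq n$, then $\Gamma-n$ is of finite type. This leaves the cases
\[ y=n;\qquad y=1\text{ and }n\le7;\qquad y=2\text{ and }n=6. \]
By Cor.~\ref{cone}, it suffices to show that $\Gamma$ is of finite or affine type. This is clear for $t=1$. Let $t=N-1$, and let $z'$ be the last node of the new arm.

If $y\ne2$, then $z$ is odd, and the reflection at $z$ turns $z'$ into a vertex. Deleting $z'$ leaves a contraction of $\Gamma-z'$ which contains $X-y$ unchanged. It is a proper subdiagram, so $\Gamma-z'$ is of finite type by Lemma~\ref{ext} and (R1). For $y=n$, and for $y=1$, $n=6$, it follows that $\Gamma$ is $E_7$, $E_8$ or $\tE_8$. For $y=1$, $n=7$ it is impossible, because $\Gamma-z'$ contains $\tE_7$.

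If $y=2$, then $N=3$. Use reflections at odd vertices to push the component $\{5\}$, if present, to $6$, then $\{2\}$ to $4$, and then $\{z'\}$ to $z$. Deleting $z'$ now leaves a contraction of $\tE_6$, which is not finite. So this case does not occur.
\end{proof}

\subsection{Rank five}

\begin{propo}\label{generic}
Let $\theta=5$. Suppose that no reflection of $\Dc$ has a contracted subdiagram of rank four, and that some reflection has a generic one. Then $\Dc$ is listed.
\end{propo}
\begin{proof}
All connected subdiagrams of rank four are classical or generic. After reflections, $X$ is $w_3$, $f_1$ or $F$. Row numbers refer to Table~\ref{five}.

\emph{Case $X=w_3$.} The vertex $x_2$ is odd and irregular. Suppose that $z$ is joined to one of $x_1,x_2,x_3$. By (G2), the diagram on these four vertices is one of the following:
\begin{enumerate}
\item $z$ is odd, and is joined to $x_2$ by $q$ and to $x_3$ by $r$ (type $w_2$).
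\item $z$ is joined only to $x_3$ (type $w_3$ or $f_5$).
\item $q$ has order $4$, and $z$ is odd and joined to $x_1$ by $q^{-1}$ and to $x_2$ by $-1$ (type $f_3$).
\item $z$ is joined only to $x_1$. Its edge and label are $q^{-1}$ and $q$ or $-1$ with $q$ of order $4$ (classical), or $q^{-1}$ and $q$ with $q$ of order $3$ (type $f_5$), or $q^{-2}$ and $q^2$ with $q$ of order $6$ (type $f_6$).
\end{enumerate}
The mirror image of this list holds for $x_4,x_3,x_2$, with $q$ and $r$ interchanged. In case (1), $\Dc$ is row 6. Case (2) forces the mirror image of (3).

In case (3), reflect at $z$ and then at $x_1$. The subdiagram on $z,x_2,x_3,x_4$ becomes $(q,-1,-1,q\mid-1,-1,q^{-1})$. It has two irregular vertices, one of which is a leaf, so it is neither classical nor generic.

In case (4), $z$ is not joined to $x_4$ by Lemma~\ref{cycle}. For order $4$, the path $X$ is the contraction of $(E_6,\{2,4\})$, and $\Dc$ is a contraction of $E_7$ or $\tE_8$. For orders $3$ and $6$, $\Dc$ is row 19 or row 11 of class III.

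\emph{Case $X=f_1$.} There is an arrow from $x_3$ to $x_2$. Apply (G1) to $\Dc-x_4$ and $\Dc-x_1$. The first shows that $z$ is not joined to $x_2$, and the second that it is not joined to $x_3$. By Lemma~\ref{cycle}, $z$ is a leaf. The same application of (G1) leaves four possibilities.
\begin{enumerate}
\item $z$ has label $q^{-3}$ and is joined to $x_4$ by $q^3$. This is row 1.

\item $z$ has label $-1\neq q^2$ and is joined to $x_1$ by $q^{-2}$. The reflection at $z$ gives $X$ the labels $-1,q^2,q,-1$, contradicting (G1).

\item $z$ has label $q^2$ and is joined to $x_1$ by $q^{-2}$. Then $\Dc$ has the form of row 7. After reflections at $x_4,x_3,x_2$, the subdiagram on $z,x_1,x_2,x_4$ is
\[ (q^2,-1,-1,-1\mid q^{-2},q^2,q;\ q_{24}=q^{-3}). \]
It is classical only if $q^5=1$, of type $w_2$ only if $q^3=-1$, and of type $f_4$ only if $q^8=1$. For $q^5=1$, the diagram $\Dc$ is the contraction of $(E_8,\{2,3,4\})$ at $q^2$, which is finite. So $\Dc$ lies in class III or IV.

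\item $z$ has label $q^{-1}$ or $-1$ and is joined to $x_4$ by $q$. After reflections at $x_4,x_3$, the subdiagram on $x_1,x_2,x_4,z$ is
\[ (q^2,-1,q,a\mid q^{-2},q^{-1},q^{-1}), \]
where $a=-1$ or $a=q$ respectively. Its second vertex is irregular. By (G2), either $q$ has order $4$, or $a=q$ and the path is of type $w_1$ (order $6$) or $f_5$ (order $7$). For orders $4$ and $6$, $\Dc$ is row 15 or row 23, in class III, V or VI. For order $7$, continue with reflections at $x_2,x_4,z,x_1$. The subdiagram on $x_3,x_2,x_4,z$ becomes $(q^2,q,q,q^4\mid q^{-2},q^{-1},q^{-1})$. It has two arrows, contradicting (G1).
\end{enumerate}

\emph{Case $X=F$.} As before, (G1) shows that $z$ is not joined to the core. An edge to $x_1$ is $q^{-1}$, and then $z$ has label $q$ or $-1$. An edge to $x_4$ is $q^{-2}$, and then $z$ has label $q^2$ or $-1$.

If $z$ is not Cartan, reflect at $z$. The new diagram on $x_1,\dots,x_4$ has an arrow from $x_2$ to $x_3$, and the label of $x_1$ or $x_4$ has changed to $-1$. By (G1) it is of type $f_1$, so the previous case applies. If $z$ is Cartan, then it is a leaf because $q\neq q^2$. Then $\Dc$ is of Cartan type $F_4^{(1)}$ or $E_6^{(2)}$.
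\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Listed diagrams are affine by Section~\ref{sec:exist}, and affine diagrams are minimal by Lemma~\ref{affmin}. If $\Dc$ is minimal, then by Thm.~\ref{heck} one of Prop.~\ref{tame}, \ref{contr} and \ref{generic} applies, so $\Dc$ is listed.
\end{proof}

\end{document}
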